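# Sharp Causal Limits on Gravitational Waves from Trans-electroweak First Order Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how hot a first order phase transition can be and still be seen by ground-based interferometers, without any spectral template. We characterize all gravitational wave spectra that a causal source of conformal duration $\Delta$ can leave in the radiation era, and obtain the best possible bound on $\Omega_{\rm GW}$ at every frequency in terms of the total radiated energy. In particular, the strain spectral density obeys $S_h\le 8H_0^2\Omega_{\rm tot}\Delta^3$, with optimal constant. With the current limit on $N_{\rm eff}$, the highest testable emission temperature is about $10^{10}$ GeV for LIGO–Virgo, and $8\times10^{10}$ GeV for a simple model of the Einstein Telescope. We also prove a strain bound valid for every subsequent expansion history with $0\le w\le1/3$. As an application, we reconsider phase transitions in axion monodromy.

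---

*Introduction.—* Ground-based detectors of gravitational waves (GWs) are sensitive to epochs far hotter than any collider can reproduce. How far up in energy does this sensitivity extend?

In this letter, we answer the question for first order phase transitions (FOPTs) using only causality and the positivity of power spectra. Addazi, Marcianò and Pasechnik [1] argued that aLIGO and the Einstein Telescope (ET) can test FOPTs around $10^6$–$10^8$ GeV, and proposed axion monodromy and grand unification as targets (see also the earlier Ref. [2]). More recent forecasts place the window at $10^6$–$10^{10}$ GeV [3], and the O1–O4a search of LIGO–Virgo–KAGRA also extends to $10^{10}$ GeV [4]. All these analyses use fitted spectra for bubble collisions, sound waves or turbulence. The upper edge of the window is set by strong and slow transitions, for which the fits are least reliable.

Several general properties of the signal are known. Causality gives an $f^3$ infrared tail [5], through the analyticity of causal correlators [6], but the coefficient of the tail is left to the model. The total energy is limited by the number of relativistic species [7], which does not by itself bound the spectrum at a given frequency. Maximal amplitudes have been estimated by a rule of thumb [8] and from templates for post-inflationary transitions [9]. The closest result is that of Yamada [10], who bounded the peak from bubble collisions in an expanding Universe within the thin-wall and envelope approximations.

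Here we remove the dependence on the source model. We find the full set of causal spectra, Eq. (7), and the optimal ceiling on them, Eq. (8). This fixes the upper edge of the window, Eq. (12). We then allow for an unknown expansion history, Eq. (15). The mathematical tool is the classical factorization of non-negative band-limited functions [11]. Its use in extremal problems is standard [12], and the infrared limit of our ceiling is the tensor counterpart of the Turán–Siegel inequality for the ball [13]. To our knowledge, the GW bounds derived from it below are new.

*GW signals from a causal source.—* We consider linear tensor perturbations of a flat expanding Universe. Primes denote derivatives in conformal time $\eta$, and $\mathcal H=a'/a=aH$. We set $a=1$ today, so that $k=2\pi f$. The two polarizations obey

$$h_\lambda''+2\mathcal H h_\lambda'+k^2h_\lambda=e^\lambda_{ij}J_{ij},\qquad J_{ij}=16\pi Ga^2\,\Pi_{ij},\tag{1}$$

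where $\Pi_{ij}$ is the traceless part of the stress and $e^\lambda_{ij}$ are real orthonormal polarization tensors. We call the source *causal, with duration* $\Delta=\eta_f-\eta_i$, if it has two properties.

**(A)** It is statistically homogeneous and isotropic, and vanishes outside $\eta_i\le\eta\le\eta_f$.

**(B)** Its two-point function is integrable (impulses in time are allowed), and

$$\langle J_{ij}(\eta_1,\mathbf x)J_{lm}(\eta_2,\mathbf x+\mathbf r)\rangle=0\quad\text{for}\quad r>(\eta_1-\eta_i)+(\eta_2-\eta_i).\tag{2}$$

A FOPT starting from a homogeneous phase satisfies Eq. (2). The stress at a point depends only on nucleation events in its past light cone, events in disjoint regions are independent, and $\langle J_{ij}\rangle=0$ by isotropy. The time $\eta_i$ can be any time before nucleation begins, while $\eta_f$ marks the end of all emission, including that from the fluid. We assume nothing about the nucleation rate, the wall velocity, the hydrodynamics or Gaussianity.

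We normalize power spectra by $\langle X_{ij}X_{ij}\rangle=\int k^2P_X\,dk/2\pi^2$. The fraction of the total energy density in tensor modes is

$$\epsilon=\frac{1}{48\pi^2\mathcal H^2}\int_0^\infty k^2E\,dk,\qquad E=P_{h'}+k^2P_h .\tag{3}$$

To follow the waves after $\eta_f$, define $y=h+h'/\mathcal H$ and $z=kh/\mathcal H$. Let $s=a''/a'=(1-3w)\mathcal H/2$, with $w$ the equation of state parameter. Using $\mathcal H'=s\mathcal H-\mathcal H^2$, the source-free Eq. (1) becomes

$$h'=\mathcal H(y-h),\qquad y'=s(h-y)-kz,\qquad z'=ky-sz .$$

Let $Q=P_y+P_z$, and let $R$ be the real part of the cross spectrum of $h$ and $y$. Then

$$Q'=2s\,(R-Q),\qquad P_h'=2\mathcal H\,(R-P_h).\tag{4}$$

In a radiation era $s=0$, so both $Q$ and $A\equiv a'=a^2H$ are constant. Deep inside the horizon $Q\to E/\mathcal H^2$, and the GW energy redshifts as $a^{-4}$. The present spectrum is therefore

$$\Omega_{\rm GW}=\frac{A^2}{H_0^2}\,\frac{k^3Q}{48\pi^2}\equiv\frac{2\pi^2}{3H_0^2}f^3S_h,\tag{5}$$

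with $Q$ evaluated in the radiation era. We write $h_c^2=fS_h$ for the squared characteristic strain, and $\Omega_{\rm tot}=\int\Omega_{\rm GW}\,d\ln k$.

*Analytic structure.—* Let $X$ be any real, $k$-independent linear combination of $h$ and $h'$ at $\eta_f$. We first show that, for any expansion history, $P_X(k)$ extends to an even entire function of exponential type at most $2\Delta$.

Let $G(\eta)$ solve the source-free Eq. (1) with $G(\eta_1)=0$ and $G'(\eta_1)=1$. It is entire in $k^2$ and real for real $k$. For complex $k$, set $N=|k|^2|G|^2+|G'|^2$. Since $\mathcal H\ge0$,

$$N'\le4|k|^2|G||G'|\le2|k|N .$$

Hence $|G'(\eta_f)|$ and $|G(\eta_f)|/\Delta$ are at most $e^{|k|(\eta_f-\eta_1)}$. The response $K(k,\eta_1)$ of $X$ to a unit impulse at $\eta_1$ obeys the same bound, up to a constant.

By isotropy we may take $\mathbf k$ along the third axis. The polarization tensors are then constants, so the non-locality of the transverse projection plays no role. Let $c(\eta_1,\eta_2,\mathbf r)$ be the correlator in Eq. (2), contracted with $\sum_\lambda e^\lambda_{ij}e^\lambda_{lm}$. As $P_X$ is real,

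$$P_X(k)=\int d\eta_1d\eta_2\,d^3r\;K(k,\eta_1)K(k,\eta_2)\cos(kr_3)\,c(\eta_1,\eta_2,\mathbf r).$$

On the support of $c$ we have $(\eta_f-\eta_1)+(\eta_f-\eta_2)+r\le2\Delta$. The integral is thus even, entire, and bounded by a constant times $e^{2|k|\Delta}$, as claimed.

We now use the Krein–Akhiezer factorization theorem [11]. It states that if $q$ is entire of exponential type at most $2\Delta$, and is non-negative and integrable on the real axis, then there is a complex function $\varphi\in L^2(-\Delta,\Delta)$ such that, for real $k$,

$$q(k)=|F(k)|^2,\qquad F(k)=\int_{-\Delta}^{\Delta}\varphi(u)\,e^{iku}\,du .\tag{6}$$

For even $q$, Parseval's identity gives $\int_0^\infty q\,dk=\pi\|\varphi\|^2$.

*The allowed spectra.—* Suppose that the Universe is radiation dominated after $\eta_f$. Then a spectrum of finite total energy is produced by a causal source of duration $\Delta$ *if and only if*

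$$\Omega_{\rm GW}(k)=k\left|\int_{-\Delta}^{\Delta}\varphi\sin ku\,du\right|^2+k\left|\int_{-\Delta}^{\Delta}\varphi\cos ku\,du\right|^2\tag{7}$$

for some $\varphi\in L^2(-\Delta,\Delta)$ with $\int\varphi\,du=0$. In that case $\Omega_{\rm tot}=\pi\|\varphi\|^2$.

For necessity, note that $Q=P_y+k^2P_h/\mathcal H^2$ can be evaluated at $\eta_f$. Thus Eq. (6) applies to $q=\Omega_{\rm GW}/k\propto k^2Q$. The zero of $q$ at the origin gives $\int\varphi\,du=0$. Evenness gives $q=\frac12\left(|F(k)|^2+|F(-k)|^2\right)$, which is Eq. (7).

For sufficiency, split $\varphi$ into real and imaginary parts, and each of these into odd and even parts. The four pieces contribute additively to Eq. (7), as do independent sources. It is therefore enough to realize a real $\varphi$ of definite parity.

Place seeds $\mathbf x_n$ at time $\eta_i$ according to a Poisson process. Let $\psi(r)$ be a profile supported in $r\le\Delta$, whose Fourier transform satisfies $k\hat\psi=4\pi\int_0^\Delta r\psi\sin kr\,dr$. Consider the two sources

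$$J_{ij}=\delta(\eta-\eta_f)\sum_nB^{(n)}_{ij}\,\psi(|\mathbf x-\mathbf x_n|),\qquad J_{ij}=\delta(\eta-\eta_f)\sum_nB^{(n)}_{ijl}\,\partial_l\psi(|\mathbf x-\mathbf x_n|).$$

The tensors $B^{(n)}$ are symmetric and traceless in $ij$, and are drawn independently from an isotropic distribution of zero mean and finite variance. Each term lies in the light cone of its seed, so (A) and (B) hold.

Just after the impulse $h=0$. Hence $\Omega_{\rm GW}\propto k(k\hat\psi)^2$ for the first source and $\Omega_{\rm GW}\propto k(k^2\hat\psi)^2$ for the second. An odd $\varphi$ is realized by the first source with $r\psi=\varphi(r)$. An even $\varphi$ is realized by the second with $r\psi=\int_0^r\varphi\,du$. Indeed, this function vanishes at $r=0$ and $r=\Delta$, so integration by parts gives $k^2\hat\psi=4\pi\int_0^\Delta\varphi\cos kr\,dr$. This completes the proof.

*The causal ceiling.—* Our main result is that every such spectrum satisfies

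$$\boxed{\;\Omega_{\rm GW}(k)\le M(k\Delta)\,\Omega_{\rm tot}\;}\tag{8}$$

$$M(x)=\frac1\pi\max\left\{x-\sin x\cos x,\;\;x+\sin x\cos x-\frac{2\sin^2x}{x}\right\},$$

and that at each $k$ some causal source attains equality.

To prove this, put $x=k\Delta$. Only the odd part $\varphi_o$ enters the first term of Eq. (7), and only the even part $\varphi_e$ enters the second. Because $\int\varphi_e\,du=0$, we may subtract from $\cos ku$ its mean value $\sin x/x$. The Cauchy–Schwarz inequality then gives

$$\Omega_{\rm GW}\le k\,\|\sin ku\|^2\,\|\varphi_o\|^2+k\,\Big\|\cos ku-\frac{\sin x}{x}\Big\|^2\|\varphi_e\|^2 .$$

The coefficients of $\|\varphi_o\|^2$ and $\|\varphi_e\|^2$ are the two entries in braces, and $\|\varphi_o\|^2+\|\varphi_e\|^2=\Omega_{\rm tot}/\pi$. This proves Eq. (8). Equality holds for $\varphi=\sin ku$ or for $\varphi=\cos ku-\sin x/x$, according to which entry is larger.

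The first entry exceeds the second by $2\sin x\,(\sin x-x\cos x)/x$, which is non-negative for $x\le\pi$. In that range $M=\frac2\pi\int_0^x\sin^2t\,dt\le2x^3/3\pi$. Both entries are also at most $2x$, which is less than $2x^3/3$ for $x>\pi$. Thus, for all $x$,

$$M(x)\le\min\left\{\frac{2x^3}{3\pi},\frac{2x}{\pi}\right\}\le\frac{2x^2}{\sqrt3\,\pi}.\tag{9}$$

In particular,

$$\Omega_{\rm GW}\le\frac{2}{3\pi}(k\Delta)^3\,\Omega_{\rm tot},\qquad\text{equivalently}\qquad S_h\le8H_0^2\,\Omega_{\rm tot}\,\Delta^3 .\tag{10}$$

This is the largest possible coefficient of the causality tail. A single source nearly saturates it at all low frequencies. The choice $\varphi=u$, a top-hat profile $\psi$, gives the right-hand side of Eq. (10) multiplied by

$$\left[\frac{3(\sin x-x\cos x)}{x^3}\right]^2\ge1-\frac{x^2}{5}.\tag{11}$$

Equation (8) also tests templates, independently of their normalization. Ref. [4] models bubble collisions by $\Omega_{\rm GW}\propto\xi^{2.4}/(1+\xi^{1.2})^4$, where $\xi\simeq k/(0.69\,a_*\beta)$ and $\beta^{-1}$ is the time scale of the FOPT. This shape integrates to $1/7.2$ over $\ln\xi$. At $\xi=0.3$ it has $\Omega_{\rm GW}/\Omega_{\rm tot}=0.172>M(0.99)$, so it requires $a_*\beta\Delta>4.7$. For $\beta/H_*\le3$, the region constrained in Ref. [4], $\Delta$ must then exceed $1.5$ comoving Hubble radii. A source that starts and ends in a radiation era by the temperature $T_*$ cannot produce this spectrum.

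*Reach of the interferometers.—* We write $H_0=100\,h_0$ km/s/Mpc, with $h_0=0.68$. Gravitons count as extra radiation, so $h_0^2\Omega_{\rm tot}\le5.6\times10^{-6}\,\Delta N_{\rm eff}$ [7]. The limit $\Delta N_{\rm eff}<0.107$ at 95% confidence [14] gives $h_0^2\Omega_{\rm tot}<6.0\times10^{-7}$.

We take $g_*=100$ relativistic degrees of freedom. In the radiation era one then has $h_0^2A^2/H_0^2=1.65\times10^{-5}$ and $\mathcal H=\nu T$, with $\nu=1.65\times10^{-7}\,{\rm s^{-1}GeV^{-1}}$ [3]. Changes of $g_*$ below the electroweak scale affect Eq. (5) only for $f\lesssim10^{-5}$ Hz. By Eq. (10), such modes carry a negligible share of $\Omega_{\rm tot}$ for the sources considered here. We distinguish two cases: i) transitions in the radiation era; ii) supercooled transitions.

*i) Transitions in the radiation era.—* Here $\Delta\le1/\mathcal H_f=1/(\nu T_f)$, where $T_f$ is the temperature at which emission ends. A cross-correlation search has

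$${\rm SNR}^2=2\,t_{\rm obs}\int df\,\frac{S_h^2}{S_{\rm eff}^2},$$

where $S_{\rm eff}$ is the effective noise of the network [3]. By Eq. (10), no causal signal has a larger SNR than the $f^3$ power law on its right-hand side. Let $\Omega_3$ be the smallest detectable amplitude of an $f^3$ spectrum, quoted at 25 Hz. Detection then requires $T_f\le T_{\max}$, where

$$T_{\max}=\frac{2\pi\,(25\,{\rm Hz})}{\nu}\left(\frac{2\Omega_{\rm tot}}{3\pi\Omega_3}\right)^{1/3}\simeq1.3\times10^{10}\,{\rm GeV}\left(\frac{10^{-10}}{\Omega_3}\,\frac{\Delta N_{\rm eff}}{0.107}\right)^{1/3}.\tag{12}$$

The O3 limit $\Omega_3=3.9\times10^{-10}$ [15] corresponds to $T_{\max}\simeq8.5\times10^9$ GeV. Later runs improve on this only as $\Omega_3^{-1/3}$.

For ET we adopt a simple noise model without foregrounds: $S_{\rm eff}=7\times10^{-49}\,{\rm Hz^{-1}}$ between 100 and 600 Hz, one year of data, and a threshold ${\rm SNR}=5$. This represents three detector pairs with overlap $0.075$ [3] and strain noise $3\times10^{-25}\,{\rm Hz^{-1/2}}$. The smallest detectable constant $S_h$ is $2.0\times10^{-53}\,{\rm Hz^{-1}}$, and Eq. (10) gives

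$$\Delta\ge7.3\times10^{-5}\,{\rm s},\qquad T_{\max}^{\rm ET}\simeq8\times10^{10}\,{\rm GeV}.\tag{13}$$

Any other noise curve can be used in Eq. (12) instead.

At this value of $\Delta$ the whole band has $x<0.28$. By Eq. (11), the top-hat source then reaches more than 98% of the maximal SNR. Given the noise model, the edge of the window for causal sources is therefore fixed to better than one percent. Above it none is detectable, and just below it some are. The edge lies nearly an order of magnitude above the range considered in Refs. [3,4].

*ii) Supercooled transitions.—* Vacuum domination lengthens the causal interval. Let the Universe contain radiation and a constant vacuum energy, which is promptly converted into radiation when the plasma has cooled to $T_*$. With $\alpha=\rho_{\rm vac}/\rho_{\rm rad}(T_*)$, the conformal Hubble rate at that time is $\mathcal H_*=\nu T_*(1+\alpha)^{1/4}$. Integrating $d\eta=da/(a\mathcal H)$, with $v=a/a_*$, gives

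$$\mathcal H_*(\eta_*-\eta_i)-1\le\int_0^1\frac{\sqrt{1+\alpha}-\sqrt{1+\alpha v^4}}{\sqrt{1+\alpha v^4}}\,dv\le\min\left\{\frac\alpha2,\;1.86\,\alpha^{1/4}\right\}.$$

We used $\sqrt{1+\alpha}-1\le\min\{\alpha/2,\sqrt\alpha\}$ and $\int_0^\infty(1+t^4)^{-1/2}dt<1.86$. Adding $\eta_f-\eta_*=1/\mathcal H_f-1/\mathcal H_*$, we find that detection requires

$$\frac1{T_f}+\frac{b}{T_*}\ge\frac1{T_{\max}},\qquad b=\min\left\{\frac\alpha2,\,1.86\right\}.\tag{14}$$

Hence $\min\{T_*,T_f\}\le2.9\,T_{\max}$, however large $\alpha$ is.

*Non-standard expansion histories.—* An early matter era moves the signal to lower frequencies and dilutes it [16], so it can bring higher scales into the band. We now limit this gain.

Let $w(\eta)$ be arbitrary within $0\le w\le1/3$, from $\eta_f$ until a final radiation era in which $a'=A$. Let $\epsilon$ denote the fraction (3) at $\eta_f$, and set $\chi=\mathcal H_f\Delta$. We claim that all modes inside the horizon by that final era obey

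$$\boxed{\;h_c^2\le6\,C(\chi)\,\epsilon\,\frac{A}{H_f}\;}\tag{15}$$

$$C(\chi)=\max\left\{\frac{2\chi^3}{3\pi}\Big(1+\sqrt{\tfrac3{20}}\,\chi\Big)^2,\;\frac{8\chi^2}{\sqrt3\,\pi}\right\}.$$

The proof has three steps.

First, we bound the data at $\eta_f$. Put $I=\int_0^\infty k^2E\,dk=48\pi^2\mathcal H_f^2\,\epsilon$. The proof of Eq. (8) applies unchanged to $q=k^2E$, and gives $k^3E\le M(k\Delta)\,I$. Next apply Eq. (6) to $q=k^4P_h$. Here $\pi\|\varphi\|^2\le I$, and $F$ has a double zero at the origin. Therefore

$$|F(k)|=\left|\int\varphi\,(e^{iku}-1-iku)\,du\right|\le\frac{k^2}{2}\,\|u^2\|\,\|\varphi\| .$$

Since $\|u^2\|^2=2\Delta^5/5$, this gives $P_h\le\Delta^5I/10\pi$. Define $W=\max\{Q,P_h\}$. The triangle inequality gives $\sqrt W\le\sqrt{P_h}+\sqrt E/\mathcal H$, so by Eq. (9)

$$\frac{k^3W_f}{48\pi^2}\le\frac{2}{3\pi}\Big(1+\sqrt{\tfrac3{20}}\,\chi\Big)^2\epsilon\,(k\Delta)^3 .\tag{16}$$

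For $k\ge\mathcal H_f$ we also have $P_h\le E/\mathcal H_f^2$, and hence $Q_f\le4E/\mathcal H_f^2$. Equation (9) then yields

$$\frac{k^3Q_f}{48\pi^2}\le\frac{8}{\sqrt3\,\pi}\,\epsilon\,(k\Delta)^2 .\tag{17}$$

Second, we identify three quantities that cannot increase after $\eta_f$. The condition $w\le1/3$ means $s\ge0$, and the Cauchy–Schwarz inequality gives $|R|\le\sqrt{P_hP_y}\le\sqrt{P_hQ}$.

- By Eq. (4), $Q'\le0$ whenever $Q\ge P_h$, and $P_h'\le0$ whenever $P_h\ge Q$. Hence $W$ does not increase.
- For $k\ge\mathcal H$ we have $|R|\le(\mathcal H/k)\sqrt{P_yP_z}\le Q/2$, so $Q'\le-sQ$. Hence $a'Q$ does not increase inside the horizon.
- The condition $w\ge0$ implies that $a'\mathcal H=a^3H^2=\mathcal H^3/H$ does not increase. It also implies that $\mathcal H$ decreases, so each mode enters the horizon only once.

Third, we bound the final value $Q_\infty$. If $k<\mathcal H_f$, let $\eta_k$ be the time at which $\mathcal H=k$. Then

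$$Q_\infty\le Q(\eta_k)\,\frac{a'(\eta_k)}{A}\le W_f\,\frac{\mathcal H_f^3}{kAH_f}.$$

If instead $k\ge\mathcal H_f$, then $Q_\infty\le Q_f\,a'_f/A=Q_f\,\mathcal H_f^2/(AH_f)$. Using Eq. (16) in the first case and Eq. (17) in the second, we obtain

$$\frac{k^3Q_\infty}{48\pi^2}\le C(\chi)\,\epsilon\,\frac{k^2}{AH_f}.$$

Since $\Omega_{\rm GW}=k^2h_c^2/6H_0^2$, Eq. (5) now gives Eq. (15).

If $w\ge0$ also holds during the transition, then $\mathcal H\ge\mathcal H_f(a_f/a)^{1/2}$ before $\eta_f$. It follows that $\chi\le2$ and $C<6$. We take the final era to be the one after electron–positron annihilation, for which $h_0^2A^2/H_0^2=4.2\times10^{-5}$. In terms of the total density $\rho_f$ at the end of emission,

$$h_c\le1.5\times10^{-12}\,\sqrt\epsilon\;\frac{\rm GeV}{\rho_f^{1/4}}\qquad(\chi\le2).\tag{18}$$

In our ET model, the smallest detectable constant $h_c$ is $7\times10^{-26}$. Even with $\epsilon=1$, detection thus requires $\rho_f^{1/4}\lesssim2\times10^{13}$ GeV. This conclusion does not use $N_{\rm eff}$.

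The power of $H_f$ in Eq. (15) cannot be improved. Take the top-hat source with $\chi=2$, followed by matter domination until $\mathcal H=\mathcal H_R$, and by radiation afterwards. For $k\ll\mathcal H_R$, the combination $h+2y$ is conserved in the matter era while $y-h$ decays, so $y\to2y_f/3$. Using $\mathcal H_f^3/H_f=A\mathcal H_R$, one finds, to leading order in $k/\mathcal H_R$,

$$h_c^2=\frac{128}{9\pi}\,\frac{k}{\mathcal H_R}\,\epsilon\,\frac{A}{H_f}.$$

At fixed $k/\mathcal H_R$ this is a fixed fraction of the bound, for arbitrarily large $H_f$. We do not claim that $C(\chi)$ itself is optimal.

These estimates also constrain sources that never switch off completely. Cutting off $J_{ij}$ at any time preserves (A) and (B), and isolates the waves already present at that time, for which $\epsilon\le1$. In a radiation era $\chi\le1$, so Eq. (16) reproduces Eq. (10) with $h_0^2\Omega_{\rm tot}$ replaced by $3.2\times10^{-5}$. Waves emitted above $4\,T_{\max}$ are therefore undetectable, whatever the source does later.

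*Phase transitions in axion monodromy.—* We finally turn to the potential

$$V=\tfrac12m^2\sigma^2+\Lambda^4\cos(\sigma/f_a),$$

whose GW signals were studied in Refs. [17,1]. The benchmark of Ref. [1] has $\Lambda^4/m^2f_a^2=50$ and $m=10^{-6}M_{\rm Pl}$, and FOPTs testable at ET were reported there with $\alpha\simeq0.5$ for a reheating temperature of $5\times10^8$ GeV. We use the reduced Planck mass, which is the conservative choice.

With $\theta=\sigma/f_a$, the minima solve $\theta=50\sin\theta$. The two lowest are degenerate, at $|\theta|=3.08$, and the next lie at $|\theta|=9.24$. Every false vacuum thus lies above the true ones by at least $\delta V=38.7\,m^2f_a^2$. The quartic coupling in the true vacuum is $|V''''|\simeq50\,m^2/f_a^2$.

Matching $\delta V$ to $\alpha=0.5$ at $5\times10^8$ GeV would require $|V''''|>10^{16}$. Tree-level unitarity, $|V''''|\le16\pi$, instead requires $f_a\gtrsim m$, and hence

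$$\delta V^{1/4}\gtrsim6\times10^{12}\ {\rm GeV}.$$

For $\alpha=0.5$ this means $T_*\gtrsim3\times10^{12}$ GeV. By Eqs. (13) and (14), ET could see such a transition in the standard history only if emission continued while the temperature fell by a factor of more than 30. Suppose instead that emission is prompt, with $\rho_f\gtrsim\delta V$ and $\chi\le2$, and allow any later history with $0\le w\le1/3$. Then Eq. (18) shows that detection needs about 8% or more of the total energy density to be converted into GWs. Neither conclusion depends on how the bubbles nucleate or collide.

*Conclusions and remarks.—* We have characterized the GW spectra of causal sources and found the optimal ceiling on them at every frequency. This replaces template estimates of the highest testable temperature by a sharp limit, about $10^{10}$ GeV for LIGO–Virgo and $8\times10^{10}$ GeV for our model of ET. For $\chi\le2$, no later history with $0\le w\le1/3$ takes ET beyond about $2\times10^{13}$ GeV, well short of the unification scale. Conversely, a detected background from a causal source would give a lower bound on $\Delta$ through Eq. (8), and Eq. (7) provides a complete family of spectra with which to search for one.

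Our results hold for linear tensor perturbations on a Friedmann background. Optimality refers to the class defined by (A) and (B): we have not derived the extremal sources from a Lagrangian, and a given particle model may fall well below the ceiling. For long-lived remnants of a FOPT, such as strings or turbulence, we bound only the waves emitted above a given temperature. Transitions during inflation and stiff eras with $w>1/3$ are not covered by the numerical limits. Whether a microscopic model can approach $T_{\max}$ remains open.
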